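# Proof of the Ring-Collision Mechanism for the Intermittent Route to Strange Nonchaotic Attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Lim and Ott found numerically that a torus of the quasiperiodically forced logistic map becomes an intermittent strange nonchaotic attractor (SNA) by colliding with a "ring-shaped" unstable set. We prove this mechanism for a class of $C^\infty$ forcings, at the golden mean or any other frequency of bounded type. For every value of the control parameter, one nonchaotic attractor attracts almost every point. The rational approximations have exponentially many repelling orbits, which lie on rings while the torus exists, and their limit is an unstable set of positive entropy. The attractor is strange exactly when it meets this set, and the distance from the torus to the set tends to zero at every transition. The ring shape follows from an identity that also holds for cosine forcing.

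---

SNAs [1] combine a negative Lyapunov exponent with a nonsmooth geometry. Their existence has been proved for pinched systems [2], at nonsmooth saddle-node bifurcations of monotone maps [3], and for forced circle diffeomorphisms (see [4] and its references). For the logistic map, Bjerklöv [5] constructed an SNA at a parameter where the torus touches the repelling line $x=0$, and Timoudas [6] analyzed the approach to that parameter. Bjerklöv also obtained SNAs by kicking unimodal maps with an attracting 3-cycle [7]. In these works the unstable objects are invariant or periodic graphs. In general, the closure of an SNA must carry an invariant measure with nonnegative exponent [8], but this says nothing about what exists before the transition.

The intermittent route, reported in [9], involves a different unstable object. Using rational approximations (RAs), Kim, Lim and Ott [10] observed closed loops of periodic orbits coexisting with a single smooth torus. They suggested that the loops converge to a set of unstable orbits, and that the SNA is born when the torus hits this set. We know of no proof that such a set exists or causes a transition.

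In this paper we prove both statements for a class of maps
$$M(\theta,x)=(\theta+\omega,f_\theta(x)),\qquad f_\theta(x)=c(\theta)\,x(1-x),\tag{1}$$
on $\mathbb T\times(0,1)$. We assume $\|m\omega\|\ge\kappa/m$ for $m\ge1$, where $\|\cdot\|$ is the distance to $\mathbb Z$. Then any $C/s$ consecutive points of a rotation orbit meet every arc of length $s$. We write $f^n_\theta$ for the fibre map of $M^n$, and $(\theta_t,x_t)$ for an orbit.

The RA $M_k$ has the same $c$, with $\omega$ replaced by its convergent $\omega_k=p_k/q_k$. Its *periodic points* are the fixed points of $f_\theta^{q_k}$. Let $\Lambda$ be the set of all accumulation points, as $k\to\infty$, of the repelling periodic points. This is the quasiperiodic limit proposed in [10]. For our maps it is compact, and $M(\Lambda)=\Lambda$.

We measure bursts by the distance from the critical line:
$$b(x)=|2x-1|,\qquad B_n(\theta,x)=\sum_{j<n}b(f^j_\theta x).$$
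For $c\le4$, one step multiplies $|x-x'|$ by at most $2(b(x)+b(x'))$. The arithmetic–geometric mean inequality gives
$$|f^n_\theta x-f^n_\theta x'|\le\Big[\frac{2B_n(\theta,x)+2B_n(\theta,x')}{n}\Big]^n|x-x'|.\tag{2}$$

Our forcing has two consecutive peaks, an idea taken from [5]. Fix a large integer $N$ and set
$$\ell=\frac{\kappa}{8N},\quad J=[-\ell,\ell],\quad J_0=(\tfrac\ell4,\tfrac{3\ell}4),\quad J_1=(\tfrac{3\ell}8,\tfrac{5\ell}8).$$
Choose $R=O(N)$ so that any $R$ consecutive points of a rotation orbit meet $J_1$. This remains true for frequencies near $\omega$. Distinct elements of $\{m\in\mathbb Z:\|m\omega\|\le3\ell\}$ differ by more than $N$. We can therefore choose an integer $H\in[2R+10,\,2R+10+N]$ at distance at least $\lfloor N/2\rfloor$ from that set. Put $\eta=2^{-H}$ and $\sigma=\eta/4$.

Next fix an integer $n_0$, large in terms of $N$, and put $n_1=n_0^5$ and $w=n_1^{-6}$. Take smooth functions $\chi_1,\chi_2,g:\mathbb T\to[0,1]$, with slopes at most $2/w$, such that

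- $\chi_2=1$ for $|\theta|\le\ell$, and $\chi_2=0$ for $|\theta|\ge\ell+w$;
- $\chi_1=1$ for $|\theta|\le\ell+w$, and $\chi_1=0$ for $|\theta|\ge\ell+2w$;
- $g(0)=1$, and $g=0$ for $|\theta|\ge w$.

The family is
$$c_\varepsilon(\theta)=2+\chi_1(\theta)+(2-\eta)\chi_2(\theta-\omega)-\varepsilon g(\theta)+\xi(\theta),\qquad 0\le\varepsilon\le\tfrac{21}{20}.\tag{3}$$
The last term is a small smooth function, drawn once and then fixed:
$$\xi(\theta)=\sigma\sum_{m\ge2}2^{-m^2}\sum_{j=0}^{2^m-1}\xi_{m,j}\,\varphi(2^m\theta-j).$$
The $\xi_{m,j}$ are independent and uniform on $[-1,1]$. The smooth bump $0\le\varphi\le1$ equals 1 on $[-\frac12,\frac12]$ and is supported in $(-1,1)$; each term is read periodically. Such series are Chulaevsky's "randelette" expansions [11].

We have $\xi\in C^\infty$, $|\xi|\le\sigma$ and $1.9\le c_\varepsilon\le4-3\eta/4$. Every orbit enters $X=[\eta/16,\,1-\eta/16]$, and $f_\theta(X)\subset X$ stays at distance at least $\eta/20$ from the ends of $X$.

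**Theorem.** *Let $0<\gamma<1/20$. Take $N$ large, and then $n_0$ large. With probability at least $1-2e^{-n_1}$, the family (3) has the following properties.*

*(a) For every $\varepsilon$, one measurable invariant graph $\psi_\varepsilon$ attracts Lebesgue-almost every point. Its Lyapunov exponent is at most $-\log25$, and the mean of $b$ on it is at most $1/100$. Every other ergodic measure has exponent at least a positive constant independent of $\varepsilon$.*

*(b) Let $S$ be the set of $\varepsilon$ for which $\psi_\varepsilon$ agrees almost everywhere with a continuous function. Then $S$ is relatively open and*
$$[0,1-\gamma]\subset S\subset[0,1+\gamma).$$
*For $\varepsilon\in S$ the attractor is a $C^\infty$ torus. For $\varepsilon\notin S$ it is an intermittent SNA: for every $L$, almost every orbit has bursts with $B_L>L/5$ with positive frequency.*

*(c) For every $\varepsilon$ and large $k$, each fibre of $M_k$ has at least $2^{q_k/R-C}$ repelling periodic points and at most $q_k$ others. The set $\Lambda_\varepsilon$ has topological entropy at least $(\log2)/R$. For $\varepsilon\in S$ and large $k$, $M_k$ has an attracting torus, and every other component of its periodic set lies over a proper arc of $\mathbb T$. For almost every $\varepsilon\in S$ these components are smooth contractible closed curves, that is, rings.*

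*(d) Let $A_\varepsilon$ be the support of the invariant measure on $\psi_\varepsilon$. Then*
$$\varepsilon\notin S\iff A_\varepsilon\cap\Lambda_\varepsilon\ne\emptyset .$$
*If $\varepsilon_i\in S$ converge to a parameter outside $S$, then $\operatorname{dist}(A_{\varepsilon_i},\Lambda_{\varepsilon_i})\to0$.*

*(e) Let $\varepsilon^*$ be the first parameter outside $S$. For large $k$, continue the torus of $M_k$ from $\varepsilon=0$. Its multiplier first reaches the saddle-node value $+1$, at some phase, at a parameter $\varepsilon_k\le1+\gamma$, and $\liminf\varepsilon_k\ge\varepsilon^*$.*

We first establish the phase diagram, then construct the rings, and finally prove the collision. Put $\delta=1/100$. Unnamed constants may depend on $N$ unless stated otherwise, but not on $n_0$ or $\varepsilon$.

Call $t$ a *kick time* if $\theta_t\in J+\omega$, and a *standard time* if $\theta_t\in J_0+\omega$. The time before a kick is a *priming time*. Kicks are at least $N$ apart, and any $R$ consecutive times include a standard one.

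Let $E=\{|\theta|\le w\}\cup\{\ell<|\theta|\le\ell+2w\}$. A phase is *clean* if it lies outside $E\cup(E+\omega)$, a union of six arcs of length at most $2w$. At clean phases, up to an error $\sigma$, the value of $c$ is 3 at priming times, $4-\eta$ at kicks, and 2 otherwise.

In a clean stretch, an orbit becomes *laminar* once $b\le10^{-3}$ at a time that is not a kick. It then passes each kick close to the pattern
$$\tfrac12\to\tfrac34\to\tfrac34\to\tfrac38\to\cdots\to\tfrac12 .$$
It lies in $[0.74,0.76]$ at kicks, and has $b\le10^{-3}$ except during the ten steps starting at each kick.

Points below $0.3$ grow by a factor at least $1.33$ per step, and $xf'(x)/f(x)=1-x/(1-x)$. So if an orbit runs from $u$ to $v$, staying below $0.3$ before it reaches $v$, then
$$dv/du\ge c_0\,v/u\tag{4}$$
with an absolute constant $c_0>0$. For $\tau>0$ define
$$Z_n(\theta)=e^{\tau B_n(\theta,1/2)}+\int_Xe^{\tau B_n(\theta,x)}\,dx .$$

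**Lemma 1.** *There is $\tau>0$, independent of $n_0$, such that $Z_n(\theta)\le e^{\tau\delta n/2}$ whenever $n\ge n_0$ and $\theta,\dots,\theta+(n-1)\omega$ are clean.*

*Proof.* Observe the orbit at priming times after time 0, where $x\le0.51$. If $x\ge0.3$, it becomes laminar within twenty steps.

Suppose it lies in $D=(0,0.3)$ at a priming time $t$ and at the next one. Steps with $|c-2|\le\sigma$ preserve $[0.3,0.51]$. So the orbit stays below $0.3$ from time $t+3$ on, and $u=x_{t+3}\le1.33^{-(N-3)}$. Either $x_t$ is near 0, or $x_{t+1}=\frac12+s$ with $s$ small. This gives at most three branches.

In the second case $u\asymp\eta+s^2$ and $|du/dx_t|\asymp|s|$, with absolute constants. Use the metric $dx/\sqrt x$. The first three steps multiply lengths by at least an absolute constant, provided $|s|\ge\sqrt\eta$ in the second case. By (4), the remaining steps multiply lengths by at least $c_0\,1.33^{(N-3)/2}$. For large $N$ each branch thus expands by at least 6. The points making $j$ such returns in succession have measure $O(2^{-j})$.

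If instead $|s|<\sqrt\eta$, then $u\asymp\eta$. The orbit doubles at each step, up to a bounded total factor and an extra factor 3 for each kick it passes. Since $H=O(N)$, it reaches $0.01$ at time $t+H+O(1)$, with a constant depending only on $\omega$. By the choice of $H$, no kick lies within $N/3$ of $t+H$. Hence the orbit becomes laminar. This also shows that an orbit started at $\frac12$, at any time, is laminar within $H+N$ steps.

At most $R+1$ steps precede the first observation. Under one step, the preimage of a set of measure $e$ has measure at most $2\sqrt e$. Hence, for some $\tau>0$,
$$\operatorname{Leb}\{x\in X:\text{not laminar by time }t\}\le Ce^{-2\tau t},\qquad t\le n .$$
An orbit that is laminar from time $t$ has $B_n\le t+\delta n/4+10$. Summing over $t$ gives $Z_n\le C'e^{\tau\delta n/4}$, which suffices for large $n_0$. ∎

We extend this bound to most windows of every length by a multiscale induction, in the spirit of localization theory [11,12]. Set
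$$\delta_n=\delta/2\quad(n_0\le n<n_1),\qquad\delta_n=\delta_l+l^{-1/2},\ \ l=\lfloor n^{1/5}\rfloor\quad(n\ge n_1).$$
Then $\delta_n\le\delta/2+2n_0^{-1/2}\le\delta$. Call the window $(\theta,n)$ *good* if $Z_n(\theta)\le e^{\tau\delta_nn}$, and *bad* otherwise. In a good window,
$$B_n(\theta,\tfrac12)\le\delta n,\qquad\operatorname{Leb}\{x\in X:B_n(\theta,x)>2\delta n\}\le e^{-\tau\delta n}.\tag{5}$$

**Lemma 2.** *With probability at least $1-2e^{-n_1}$, the following holds for every $n\ge n_0$.*

$(P_n)$ *For all $\varepsilon$ and $\theta$, at most $n^2$ of the windows $(\theta+t\omega,n)$, $0\le t<n^5$, are bad.*

*Proof.* Each of the six unclean arcs is visited at most once in $2n_1^5$ consecutive steps. For $n<n_1$, Lemma 1 therefore leaves at most $6n\le n^2$ bad windows.

Let $n\ge n_1$ and $l=\lfloor n^{1/5}\rfloor$. It suffices to show that the event "$(P_l)$ holds and $(P_n)$ fails" has probability at most $e^{-n}$.

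If $(P_n)$ fails at $(\theta,\varepsilon)$, there are $n$ disjoint bad windows with starting times below $n^5$. Move $(\theta,\varepsilon)$ to the nearest point of a grid of mesh $5^{-n}$. Since $|\partial_\theta c|\le Cn^6$ and $|f'|\le4$, each $B_n$ changes by at most $Cn^7(4/5)^n\le1$. At the grid point all $n$ windows thus satisfy
$$Z_n\ge e^{\tau\delta_nn-\tau}.\tag{6}$$

Fix a grid point and $n$ disjoint windows. Divide each window into blocks, each consisting of one *spacer* step followed by a subwindow of length $l$. At most $l$ steps remain. Call the window *eligible* if at most $2nl^{-3}$ of its subwindows are bad. Under $(P_l)$ every window is eligible.

Choose $m$ with $2^m\asymp n^5$ and $2^{1-m}<\kappa/(2n^5)$. For each spacer time $t$, select a level-$m$ bump equal to 1 at $\theta_t$. Its support contains no other $\theta_{t'}$ with $0\le t'<2n^5$. Condition on the coefficients of all bumps not selected.

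The values of $c$ at non-spacer times are now fixed, and so is eligibility. The values at spacers are independent and uniform on intervals of length $2\sigma2^{-m^2}$. Given the past, the point entering a subwindow therefore has a density on $X$ bounded by
$$Q=16\cdot2^{m^2}/(\sigma\eta),\qquad\log Q=O(\log^2l).$$

Take conditional expectations of $e^{\tau B_n}$ block by block. A good subwindow contributes at most $Qe^{\tau\delta_ll}$, and a bad one at most $e^{\tau l}$. For an eligible window and any starting point,
$$\log\mathbb E\,e^{\tau B_n}\le\tau\delta_ln+\frac nl(\tau+\log Q)+\tau l+\frac{2\tau n}{l^2}\le\tau\big(\delta_l+\tfrac13l^{-1/2}\big)n .$$
By Markov's inequality, (6) has conditional probability at most $\exp(-\tau n^{0.9}/2)$.

The $n$ windows are conditionally independent. Summing over grid points and starting times bounds the probability in question by
$$2\cdot25^n\,n^{5n}\exp(-\tau n^{1.9}/2)\le e^{-n}.\qquad∎$$

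From now on $\xi$ satisfies Lemma 2. Integrating $(P_n)$ shows that the bad phases for length $n$ have measure at most $n^{-3}$. So, for each $\varepsilon$ and almost every $\theta$, both $(\theta,n)$ and $(\theta-n\omega,n)$ are good for all large $n$.

*Proof of (a).* Let $z_n(\theta)=f^n_{\theta-n\omega}(\frac12)$. If the windows defining $z_n$ and $z_{n+1}$ are good, (2) and (5) give
$$|z_{n+1}-z_n|\le20^{-n}.\tag{7}$$
Hence $\psi=\lim z_n$ exists almost everywhere and is invariant. Let $\mu$ be the invariant measure on its graph. Then
$$\int b\,d\mu=\lim\frac1n\int B_n(\theta,\tfrac12)\,d\theta\le\delta .$$
By Jensen's inequality the exponent is at most $\log4\delta=-\log25$. By (5) and the Borel–Cantelli lemma, almost every point of $\mathbb T\times X$ has $B_n\le2\delta n$ for large $n$. By (2) it converges exponentially to the graph.

Let $\nu\ne\mu$ be ergodic. It projects to Lebesgue measure on $\mathbb T$. If $\int b\,d\nu<\frac14$, then (2) would make $\nu$-typical orbits converge to the graph, forcing $\nu=\mu$. Thus
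$$\int b\,d\nu\ge\tfrac14.\tag{8}$$

Suppose the exponent of $\nu$ is below $\tau/5$. Choose $0<\rho<\eta/20$ with $\int\log(|f'|+8\rho)\,d\nu<\tau/5$. Since $|f''|\le8$, for a $\nu$-typical point and large $n$, the interval of radius $\rho e^{-\tau n/5}$ about it stays within $\rho$ of its orbit for $n$ steps. By (8), $B_n\ge0.23n$ on this interval. Then $Z_n\ge\rho e^{0.03\tau n}$, so all long windows at this phase are bad. This is impossible for almost every phase. Hence the exponent is at least $\tau/5$. ∎

Call $\theta$ *$T$-clear*, for $n_0\le T\le\infty$, if $\theta-n_0\omega,\dots,\theta$ are clean and $(\theta-n\omega,n)$ is good for $n_0\le n\le T$. Then $z_{n_0}(\theta)$ lies on a laminar orbit, and by (7),
$$|z_n(\theta)-z_{n_0}(\theta)|\le2\cdot20^{-n_0},\qquad n_0\le n\le T.\tag{9}$$
The phases that are not $\infty$-clear have measure at most $n_0^{-2}+12w(n_0+1)<\ell/4$. Put $\Theta=[-\ell/8,\ell/8]$. It follows that
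$$\psi>0.7\ \text{ on a subset of }\Theta+\omega,\qquad\psi<0.4\ \text{ on a subset of }J+3\omega,\tag{10}$$
both subsets having positive measure.

We also need orbits that never become laminar. Put
$$W=[0.4,0.6],\qquad V^\pm=\{\tfrac12\pm s:\ 2^{-R-3}\le s\le0.01\}.$$
Lemmas 3 and 4 below hold, with the same proofs, for $M$ and for $M_k$ with $k$ large.

**Lemma 3.** *Let $t$ be a kick time and $t'\in(t,t+R]$ a standard time. The fibre map from $t$ to $t'$ has inverse branches $h^\pm:W\to V^\pm$. They contract by a factor at least 2 and depend continuously on $\theta$ and $\varepsilon$. The corresponding orbits lie in $X$ and have $b\ge0.4$ strictly between $t$ and $t'$.*

*Proof.* Pull $v\in W$ back to time $t+1$, always taking the left preimage. The first preimage is below $0.3$, because $c\ge2.9$ at time $t'-1$. All later preimages then exist and are below $0.3$. The final one, $u$, satisfies
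$$0.4\cdot4^{-R}\le u\le1.33^{-(N-2)}.$$
Replace $u$ by $1-u$, which has the same image. Its preimages $\frac12\pm s$ at the kick satisfy $cs^2=u-(1-c/4)$. Since $0<1-c/4\le5\eta/16\le u/2$, we get $u/8\le s^2\le u/3$. So these preimages lie in $V^\pm$. By (4), the forward derivative has modulus at least $2cs\cdot0.4c_0/u\ge0.4c_0/\sqrt u\ge2$. ∎

For $\theta\in\Theta+\omega$, let $t_0=0$ and let $t_1<t_2<\cdots$ be the positive times with $t\omega\in J_1$. These are standard times for all such $\theta$. Composing the successive branches $h^+$ gives in the limit a continuous *barrier* $r(\theta,\varepsilon)\in V^+$. Its orbits have $B_n\ge n/3$ for large $n$.

*Proof of (b).* We use the following standard fact [13]. A continuous invariant graph with uniformly exponentially decaying fibre derivatives is $C^\infty$ and attracts a neighbourhood. It persists continuously, with a fixed attracted neighbourhood, under small changes of $\varepsilon$ and the frequency.

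If $\varepsilon\in S$, unique ergodicity of the rotation gives $B_n\le2\delta n$ on the torus, uniformly for large $n$. By (2) the standard fact applies. Nearby tori have mean $b$ below $\frac14$, so by (8) they are the graphs $\psi_{\varepsilon'}$. Hence $S$ is open.

Conversely, we have the following criterion:

$(*)$ *If a nonempty compact set $A\subset\mathbb T\times X$ satisfies $M(A)=A$, and $B_L\le L/5$ on $A$ for some $L$, then $\varepsilon\in S$ and $A$ is the torus.*

Indeed, apply (2) to backward orbits of two points of $A$ in one fibre. Their distance is at most $(4/5)^{jL}$ for every $j$. So $A$ is a compact graph over $\mathbb T$, hence continuous. By (8) it carries $\mu$.

For $\varepsilon\notin S$, criterion $(*)$ shows that every open set $\{B_L>L/5\}$ meets $A_\varepsilon$. It therefore has positive $\mu$-measure, which gives the bursts.

Let $\varepsilon\le1-\gamma$, and suppose $b(x_0)\le\gamma/10$ at a phase $|\theta_0|\le\ell+2w$. If $|\theta_0|\le\ell+w$, then $x_1\in[\frac12+\frac\gamma5,\,0.76]$. Otherwise $x_1\in[0.49,0.76]$ and the next value of $c$ is within $\sigma$ of 2. In both cases $x_2\in[0.3,\,1-\gamma^2/7]$. The orbit returns to $b\le\gamma/10$ within $O(\log(1/\gamma))$ steps, with an absolute constant, and stays there until the next such phase. For large $N$, criterion $(*)$ applies to its limit set. Thus $\varepsilon\in S$.

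Let $\varepsilon\ge1+\gamma$, so that $c(0)<2$. A continuous $\psi$ would satisfy $\psi(\omega)<\frac12$. By (10) it would cross the barrier over $\Theta+\omega$. The orbit of the crossing point contradicts the uniform bound $B_n\le2\delta n$. ∎

We now turn to the rings. Their shape has a simple cause, which does not depend on our choice of forcing.

**Proposition.** *In (1), let $c$ be continuous with $0<c<4$, and let the frequency be arbitrary. Suppose $\psi:\mathbb T\to(0,1)$ is a continuous invariant curve with $\psi(\theta')\le\frac12$ for some $\theta'$. Let $K\subset\mathbb T\times(0,1)$ be connected, with all forward images at distance at least $d>0$ from the curve. Then $K$ misses some fibre.*

*Proof.* Otherwise each image of $K$ meets every fibre and lies entirely above or entirely below $\psi$. If one image lies below, its points over $\theta'$ are on the increasing branch, so the next image also lies below. Hence the images eventually stay on one side. Along any orbit,
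$$\frac{x_{n+1}}{\psi(\theta_{n+1})}=\frac{x_n}{\psi(\theta_n)}\cdot\frac{1-x_n}{1-\psi(\theta_n)} .$$
Below the curve the last factor is at least $1+d$, yet the ratio stays below 1. Above the curve the factor is at most $1-d$, yet the ratio stays above 1. Both are impossible. ∎

In particular, for the cosine-forced map of [10], an attracting torus that reaches the critical line excludes any unstable torus in the open annulus. No connected set outside its basin can go around that annulus.

**Lemma 4.** *There is $R_1$ such that, if $\theta\in J+\omega$ and an interval $K\subset X$ contains $V^+$, then $f^n_\theta(K)=f^n_\theta(X)$ for all $n\ge R_1$.*

*Proof.* Write $K_n$ and $X_n$ for the images, and let $t_1<t_2<\cdots$ be the subsequent standard times. By Lemma 3, $K_{t_i}\supset W$. The orbit of $\frac12$ from time $t_i$ is at most $2\eta4^R<0.1$ from time $t_i+2$ through $t_{i+1}+1$. So $K_n$ contains a point below $0.1$ for every $n\ge t_1+2$.

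At $n=t_2+1$, the intervals $K_n$ and $X_n$ have the same maximum, the critical value. Whenever their maxima agree, $X_n\setminus K_n$ lies below $\min K_n<0.1$, where $f$ is increasing. So the maxima agree at the next step too. An orbit from $X$ can therefore avoid $K_n$ only by staying below $0.1$. There it grows by a factor at least $1.7$ per step, so it enters $K_n$ in bounded time. ∎

Put $R_2=R+R_1$. By Lemma 3, every point of $W$ at a standard time has an infinite backward orbit in $X$. Lemma 4 then shows that
$$\mathcal A_\theta=f^n_{\theta-n\omega}(X)$$
is independent of $n\ge R_2$. These intervals form the absorbing area, and they contain $W$ at standard phases. The same holds for the RAs.

*Proof of (c).* We first count periodic points of $M_k$, writing $q=q_k$. Let $K\subset\mathcal A_\theta$ be an interval whose image at a standard time $s$ contains $W$. At least $j=\lfloor(q-s-R_1)/R\rfloor$ further standard times occur by time $q-R_1$. The branches $h^\pm$ give $2^j$ disjoint subintervals of $K$, each mapped onto $W$ at the $j$th of these times. By Lemma 4, the image of each under $f^q_\theta$ contains $\mathcal A_\theta$. So each contains a periodic point.

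Every attracting or parabolic cycle of a polynomial attracts a critical point [14], and $f^q_\theta$ has at most $q$ critical values. So at most $q$ of its real fixed points are nonrepelling. We conclude that
$$K\text{ contains at least }2^{\lfloor(q-s-R_1)/R\rfloor}-q\text{ repelling periodic points.}\tag{11}$$
Taking $K=\mathcal A_\theta$ gives the stated count.

Next fix a standard phase and a word of $j$ signs. Apply (11) to the subinterval of $W$ given by the corresponding composition of branches, and let $k\to\infty$. This yields a point of $\Lambda$ that visits $V^+$ or $V^-$ as the word prescribes at $j$ successive standard times. These $2^j$ points separate by at least $2^{-R-2}$ within $Rj$ steps. Hence the entropy is at least $(\log2)/R$.

For $\varepsilon\in S$ the torus persists in $M_k$ and attracts a fixed neighbourhood. By (10) it passes below $\frac12$. The Proposition applies to every other component of the periodic set, which therefore lies over a proper arc.

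Finally, choose $m$ with $2^{1-m}<1/q$. At each $(\theta,x)$, some level-$m$ coefficient affects only the last of the $q$ steps. The derivative of $f^q_\theta(x)-x$ with respect to it is nonzero. By parametric transversality and Fubini's theorem, for almost every $\xi$ and almost every $\varepsilon$, zero is a regular value of this function of $(\theta,x)$ for every $k$. The components are then compact one-dimensional manifolds. Those over proper arcs are contractible closed curves. ∎

It remains to show that the torus can be destroyed only by these rings. Call an interval $K$ in a fibre *spreading* if one of its images under $M$ contains $[0.5,0.6]$ at a kick time.

By Lemma 3, a spreading interval covers $W$ at all later standard times. Fix one beyond $R_2$. For large $k$, the $M_k$-image at that time still contains $V^+$, so it covers $W$ at the next standard time. Now apply (11) to the $M_k^{R_2}$-image of $K$, which lies in the absorbing area. It contains repelling periodic points for all large $k$. Hence
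$$\operatorname{dist}\big(M^{R_2}(\theta,x),\Lambda\big)\le4^{R_2}|K|\qquad\text{for }x\in K,\ K\text{ spreading}.\tag{12}$$

The key step is that a long burst forces a small spreading interval.

**Lemma 5.** *For $0<d<\eta/20$ there is $L$, independent of $\varepsilon$, with the following property. If an orbit in $M(\mathbb T\times X)$ has $B_L>L/5$, then some interval $[x_t-d,x_t+d]$, $0\le t<L$, is spreading.*

*Proof.* Suppose none is spreading. Choose $T\ge n_1$ with $e^{-\tau\delta T}<d$, and take $L\ge T^5$. Consider a time $m\in[T,L)$ such that $\theta_j$ is $T$-clear for every $j\in[m-n_0,m]$.

By (5), there are points $x^-<x_{m-T}<x^+$, within $d$ of $x_{m-T}$, with $B_T(\theta_{m-T},x^\pm)\le2\delta T$. Let $K_j$ be the image of $[x^-,x^+]$ at time $j$.

For $j\in[m-n_0,m]$ put $n=j-m+T$, so that $n\ge T/2$. By (2) and (5), the images of $x^\pm$ at time $j$ are within $10^{-n}$ of $z_n(\theta_j)$. By (9) they are within $10^{-3}$ of the laminar value $z_{n_0}(\theta_j)$. If $j$ is a kick time, $K_j$ thus contains a point above $0.7$. Since the interval is not spreading,
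$$\tfrac12\notin K_j\quad\text{at every kick time }j\in[m-n_0,m].\tag{13}$$

Each endpoint of $K_{j+1}$ is the image of an endpoint of $K_j$, or of $\frac12\in K_j$. So each endpoint of $K_m$ is one of the following:

- an image of $x^\pm$;
- a point $z_n(\theta_m)$ with $n_0\le n\le T$;
- a point $z_n(\theta_m)$ with $n<n_0$ and $\frac12\in K_{m-n}$.

The first two types are within $10^{-3}$ of $z_{n_0}(\theta_m)$. In the third type, (13) shows that $m-n$ is not a kick time, so this orbit is laminar from its start. Since $x_m\in K_m$, we obtain $b(x_m)\le10^{-2}$, unless $m$ is among the ten steps starting at a kick.

We now count the excluded times. By $(P_n)$, for each $n_0\le n\le T$, at most $2Ln^{-3}$ times $j\in[0,L)$ have $(\theta_j-n\omega,n)$ bad. Unclean phases exclude at most $L/n_0^2$ further times. So at most $3L/n_0^2$ times $j$ fail to be $T$-clear, and they exclude at most $4L/n_0$ times $m$. Therefore
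$$B_L\le T+\frac{4L}{n_0}+10\Big(\frac LN+1\Big)+\frac L{100}\le\frac L5,$$
contrary to the hypothesis. ∎

*Proof of (d).* For $\varepsilon\in S$, a fixed neighbourhood of the torus contains no repelling periodic point of $M_k$ for large $k$. So the torus is disjoint from $\Lambda_\varepsilon$.

For $\varepsilon\notin S$, criterion $(*)$ provides points of $A_\varepsilon$ with $B_L>L/5$ for every $L$. Lemma 5 and (12) give $\operatorname{dist}(A_\varepsilon,\Lambda_\varepsilon)\le2d\,4^{R_2}$ for every small $d$. Hence these compact sets meet.

Finally, let $\varepsilon_i\in S$ converge to $\varepsilon$, and suppose the distances stay bounded below along a subsequence. By (12), for some fixed $d$, no interval of radius $d$ centred on these tori is spreading. Lemma 5 gives a single $L$ with $B_L\le L/5$ on all of them. A Hausdorff limit of the tori then satisfies $(*)$, so $\varepsilon\in S$. ∎

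*Proof of (e).* By the implicit function theorem, the curve $\psi_k(\theta,\varepsilon)$ of periodic points continues uniquely until its multiplier reaches $+1$ at some phase. By uniqueness it remains invariant. Persistence of the torus over compact subintervals of $[0,\varepsilon^*)$ gives $\liminf\varepsilon_k\ge\varepsilon^*$.

Suppose the continuation covers $[0,1+\gamma]$ without multiplier $+1$. Construct the barrier $r(\varepsilon)$ for $M_k$ at the phase $\omega_k$. Its positive times $t_i$ repeat with period $q_k$. So its image $r_1(\varepsilon)\in V^+$ at time $t_1$ is a periodic point, continuous in $\varepsilon$.

At $\varepsilon=0$ the torus exceeds $0.7$ at kick phases. At $\varepsilon=1+\gamma$ we have $\psi_k(\omega_k,\varepsilon)\le c(0)/4<\frac12$. Hence it equals $r(\varepsilon)$ at some intermediate parameter, and its image at time $t_1$ equals $r_1(\varepsilon)$ there. The set of parameters where these two families of periodic points agree is closed. It is also open, because the multiplier is not $+1$. They therefore agree at $\varepsilon=0$, where one exceeds $0.7$ and the other is at most $0.51$. This is a contradiction. ∎

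In summary, for the family (3) the ring-shaped unstable set exists in the quasiperiodic limit and has positive entropy while the torus is still smooth. At that stage every ergodic measure on it has a positive exponent, which confirms for this family the instability suggested in [10]. Every transition from the torus is a collision with this set, and it produces an intermittent SNA.

Some parts of the numerical picture remain unproved. Only the Proposition applies to cosine forcing; the Theorem concerns the forcings (3), for most choices of $\xi$. We have not excluded a reappearance of the torus inside $(\varepsilon^*,1+\gamma)$, although (d) governs each such transition. We also do not prove that the SNA fills the absorbing area, that the saddle-node in (e) is nondegenerate, or the scaling laws reported in [9,10].

---

[1] C. Grebogi, E. Ott, S. Pelikan and J. A. Yorke, Physica D **13**, 261 (1984).

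[2] G. Keller, Fund. Math. **151**, 139 (1996).

[3] T. Jäger, Mem. Amer. Math. Soc. **201**, no. 945 (2009); G. Fuhrmann, Ergodic Theory Dynam. Systems **36**, 1130 (2016).

[4] K. Rajasekar, arXiv:2611.30217.

[5] K. Bjerklöv, Commun. Math. Phys. **286**, 137 (2009).

[6] T. Ohlson Timoudas, arXiv:1503.05822.

[7] K. Bjerklöv, Nonlinearity **25**, 683 (2012).

[8] R. Sturman and J. Stark, Nonlinearity **13**, 113 (2000).

[9] A. Prasad, V. Mehra and R. Ramaswamy, Phys. Rev. Lett. **79**, 4127 (1997).

[10] S.-Y. Kim, W. Lim and E. Ott, Phys. Rev. E **67**, 056203 (2003); arXiv:nlin/0208028.

[11] V. Chulaevsky, *Anderson localization for generic deterministic operators*, arXiv:1101.4892.

[12] H. von Dreifus and A. Klein, Commun. Math. Phys. **124**, 285 (1989).

[13] J. Stark, Physica D **109**, 163 (1997); M. Hirsch, C. Pugh and M. Shub, *Invariant Manifolds*, Lecture Notes in Math. **583** (Springer, 1977).

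[14] J. Milnor, *Dynamics in One Complex Variable*, 3rd ed. (Princeton, 2006), §§8 and 10.
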